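\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Smaller Exponents for Sets in Almost General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$ with no $d+2$ on a hyperplane, how many can we be sure to find with no $d+1$ on a hyperplane? Mili\'cevi\'c showed that the answer is $o(n)$. Suk and Zeng improved this to $n^{1/2+1/(2d)+o(1)}$ for odd $d$ and to $n^{1/2+1/(d-1)+o(1)}$ for even $d$. We lower the exponent in every even dimension $d\geq 4$, to $1/2+1/(2d)+O(d^{-2})$. In $\R^3$ we lower it from $2/3$ to $0.533$, using a new construction that attaches a random translate of an algebraic set to each vertex of a Boolean cube.
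\end{abstract}

\section{Introduction}
A finite subset of $\R^d$ is \emph{in general position} if every hyperplane contains at most $d$ of its points, and \emph{in almost general position} if every hyperplane contains at most $d+1$ of them. Write $\alpha(n,d)$ for the largest integer such that any $n$ points of $\R^d$ in almost general position include $\alpha(n,d)$ points in general position. Erd\H{o}s~\cite{Erdos} raised the problem in the plane. F\"uredi~\cite{Furedi} deduced $\alpha(n,2)=o(n)$ from the density Hales--Jewett theorem. Cardinal, T\'oth and Wood~\cite{CTW} proved that $\alpha(n,3)=o(n)$ and that $\alpha(n,d)=\Omega_d((n\log n)^{1/d})$. Mili\'cevi\'c~\cite{Mil} then showed that $\alpha(n,d)=o(n)$ for every fixed $d\geq 2$.

Power savings came with the container method of~\cite{BMS,ST}. Balogh and Solymosi~\cite{BS} proved $\alpha(n,2)\leq n^{5/6+o(1)}$, and for $d\geq 3$ Suk and Zeng~\cite{SZ} proved
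\[
\alpha(n,d)\leq
\begin{cases}
n^{\frac12+\frac1{2d}+o(1)}&\text{if $d$ is odd,}\\
n^{\frac12+\frac1{d-1}+o(1)}&\text{if $d$ is even.}
\end{cases}
\]
To our knowledge these are the best bounds in the literature. Our first result improves the exponent in all even dimensions $d\geq4$.

\begin{theorem}\label{mainGeneral}
For a fixed integer $d\geq 3$ we have $\alpha(n,d)=O_d(n^{\beta_d}\log^2 n)$, where
\[
\beta_d=\frac12+\frac{d}{2(d^2-2d+2)}\quad\text{for even $d$},\qquad
\beta_d=\frac12+\frac1{2d}\quad\text{for odd $d$}.
\]
\end{theorem}

For $d=4,6,8$ the exponents $5/6$, $7/10$, $9/14$ become $7/10$, $8/13$, $29/50$. For odd $d$ the exponent is that of Suk and Zeng, and only the error term is new. In three dimensions we can do much better.

\begin{theorem}\label{mainThree}
We have $\alpha(n,3)=O(n^{0.533})$.
\end{theorem}

The bound of~\cite{SZ} is $n^{2/3+o(1)}$ in this case. There is a second comparison to make, although we have not seen it recorded. The example of Cardinal, T\'oth and Wood is a generic projection of $\{0,1\}^N$. A subset in general position contains no parallelogram, so it is a Sidon set, and Cohen, Litsyn and Z\'emor~\cite{CLZ} proved that Sidon sets in $\{0,1\}^N$ have size at most $2^{0.5753N}$ for large $N$. This gives $\alpha(n,3)=O(n^{0.5753})$. Theorem~\ref{mainThree} improves on this too, and its proof does not use~\cite{CLZ}.

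Let us recall where the exponents of Suk and Zeng come from. Take $n$ random points in a grid with $M$ points and large dimension. About $n^{d+2}/M^2$ of their $(d+2)$-subsets lie in a $(d-1)$-flat, and we can destroy these by deleting points as long as $n$ is below $M^{2/(d+1)}$. For $d=2h-1$, the Cauchy--Schwarz inequality supplies many solutions of $x_1+\dots+x_h=y_1+\dots+y_h$ in every large subset of the grid. Containers then show that any $M^{1/d+o(1)}$ of the random points include a solution, which is affinely dependent. There are two obstacles to doing better. For even $d$ there is no such symmetric equation in $d+1$ variables, so one variable is wasted. For every $d$, the deletion step limits the number of points. Theorem~\ref{mainGeneral} addresses the first obstacle, and Theorem~\ref{mainThree} the second.

\subsection{Organization of the paper}
Section 2 describes the ideas informally. Section 3 defines \emph{spread sets} and collects the standard tools used in both proofs. Section 4 counts solutions of an equation with an odd number of variables; the key statement there is Proposition~\ref{manySolutions}. Theorem~\ref{mainGeneral} is proved in Section 5. Theorem~\ref{mainThree} is proved in Section 6, which depends only on Section 3.

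\section{Motivation and the outline of the proof}
In both proofs we follow the scheme of~\cite{BS,SZ}. We fix an ambient set $V$ and a linear equation, show that every large subset of $V$ has many well-distributed solutions, and deduce that all solution-free sets lie in a few small containers. We then need a large random subset of $V$ that meets each container in few points and has no $d+2$ points in a $(d-1)$-flat.

For $d=2h$ the equation will be
\[
x+y-2z+(u_1+\dots+u_{h-1})-(v_1+\dots+v_{h-1})=0.
\]
If we introduce an auxiliary sum $w$ of $h-1$ points, it follows from the two symmetric equations $\sum u_i+x=w+z$ and $\sum v_i-y=w-z$. The price of introducing $w$ is the entropy that a sum of $h-1$ random points gains when one more is added. These gains decrease with the number of summands, so in a set of density $\delta$ we lose only a factor $\delta^{1/(h-1)}$.

For $d=3$ we use parallelograms. A random set of $M^{2/3}$ elements of $[M]$ has no Sidon subset larger than $M^{1/3+o(1)}$, by work of Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS}. We would therefore like to take $M^{2/3}$ points of the grid, whereas deletion allows only $M^{1/2}$. We shall construct algebraically a set $B$ of almost $M^{2/3}$ grid points with no five coplanar. This set has none of the randomness that containers require. To supply it, we take
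\[
X=\{(u,b+w_u): u\in\{0,1\}^N,\ b\in B\}
\]
with independent random vectors $w_u$. Whatever these vectors are, $X$ has no five coplanar points. A parallelogram-free subset of $X$ has at most one point above each $u$, apart from $O(M)$ exceptions. Hence a large one involves many of the independent choices, which is what a union bound needs.

The drawback is that the cube has a large difference set. We limit the damage by using only parallelograms in which one pair of sides is short in the Hamming metric. This idea goes back to Lindstr\"om~\cite{Lind} and to~\cite{CLZ}. We find the short sides by averaging over Hamming spheres, as in the Elias--Bassalygo bound for codes~\cite{Bass}.

\section{Definition and basic properties of spread sets}
Throughout, $d$ is fixed, $k=d+1$, and implied constants may depend on $d$. The usual projection argument lets us work in any dimension.

\begin{lemma}\label{projection}
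Let $X\subset\R^L$ be finite, with no $d+2$ points in a $(d-1)$-flat. Suppose that any $a+1$ points of $X$ include $d+1$ affinely dependent points. Then $\alpha(n,d)\leq a$ for all $n\leq|X|$.
\end{lemma}
\begin{proof}
For an affinely independent set of at most $d+1$ points, the linear maps $\R^L\to\R^d$ that make it dependent form a proper algebraic subset of the space of all such maps. So some linear $f$ keeps all such subsets of $X$ independent. Then $f$ is injective on $X$. Any $d+2$ points of $X$ include $d+1$ independent ones, so $f(X)$ is in almost general position. Any $d+1$ dependent points are mapped into a hyperplane. Now take any $n$ points of $f(X)$.
\end{proof}

Let $\cH$ be a $k$-uniform hypergraph on a finite set $V$. We call $C\subset V$ \emph{$s$-spread} if there is a random edge $R$ of $\cH$, always contained in $C$, such that
\[
\PP(U\subset R)\leq \frac{s^{|U|-1}}{|C|^{|U|}}\qquad\text{whenever }2\leq|U|\leq k.
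\]
We use the container theorem of Campos and Samotij~\cite{CS}. The following is a slight weakening of its weighted form, as recorded in~\cite[Section 2.2]{CGS}.

\begin{theorem}[Campos and Samotij]\label{containerThm}
Let $\cH$ be a $k$-uniform hypergraph on a finite set $J$, and let $0<\theta\leq 1/(8k^2)$. There is a family $\mathcal T$ of subsets of $J$, each of size at most $8k^2\theta|J|$, and a set $C(T)\subset J$ for each $T\in\mathcal T$, with the following properties.
\begin{description}
\item[(i)] Every independent set of $\cH$ lies in some $C(T)$.
\item[(ii)] If $T\in\mathcal T$ and $R$ is a random edge always contained in $C(T)$, then some $U$ with $2\leq|U|\leq k$ has $\PP(U\subset R)\geq\theta^{|U|-1}/|J|$.
\end{description}
\end{theorem}

\begin{corollary}\label{containers}
Let $\cH$ be a $k$-uniform hypergraph on $V$, let $s\geq1$ and let $c\geq 20k^2s$. Suppose that every subset of $V$ of size at least $c$ is $s$-spread. Then there is a family of $\exp(O(s\log^2|V|))$ sets, each of size less than $2c$, such that every independent set lies in one of them.
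\end{corollary}
\begin{proof}
Given $J\subset V$ with $|J|\geq2c$, apply Theorem~\ref{containerThm} to $\cH[J]$ with $\theta=5s/|J|$. If some $C(T)$ had size at least $|J|/2$, it would be $s$-spread. For $|U|=j\geq2$ we would then have
\[
\PP(U\subset R)\leq\frac{2^js^{j-1}}{|J|^j}\leq\frac{(4s)^{j-1}}{|J|^j}<\frac{\theta^{j-1}}{|J|},
\]
contrary to (ii). So we may replace $J$ by at most $(|V|+1)^{40k^2s}$ sets of less than half its size. Start with $V$ and repeat. The process ends after at most $\log_2|V|$ rounds.
\end{proof}

We call the members of this family \emph{containers}. For the union bound over them, recall that a sum $Y$ of independent indicator variables satisfies
\begin{equation}\label{tail}
\PP(Y\geq L)\leq\frac{(\E Y)^L}{L!}\leq e^{-L}\qquad\text{for every positive integer }L\geq e^2\,\E Y.
\end{equation}

\section{Linear equations and the resulting spread sets}
In this section and the next, $d\geq3$, $D=2^k$, $V=[m]^D$ and $M=m^D$, where $m$ is large. Consider the equation
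\begin{align}
\sum_{i=1}^h u_i-\sum_{i=1}^h v_i&=0&&\text{if }d=2h-1,\label{oddEq}\\
x+y-2z+\sum_{i=1}^{h-1}u_i-\sum_{i=1}^{h-1}v_i&=0&&\text{if }d=2h.\label{evenEq}
\end{align}
In either case it has $k$ variables, and its coefficients are non-zero and add up to zero. Set $\gamma=0$ in the first case and $\gamma=1/(h-1)=2/(d-2)$ in the second.

Equation~\eqref{evenEq} has genus at least two. Gir\~ao, Hurley, Illingworth and Michel~\cite{GHIM} proved polynomial bounds for sets avoiding such equations. What we need is a count of solutions that is very close to the random one.

\begin{proposition}\label{manySolutions}
If $C\subset V$ has size $\delta M>0$, then the equation has at least $h^{-2D}\delta^\gamma|C|^k/M$ solutions in $C^k$.
\end{proposition}
\begin{proof}
A sum of $h$ points of $V$ with fixed signs takes at most $h^DM$ values. For~\eqref{oddEq}, the claim therefore follows from the Cauchy--Schwarz inequality.

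For~\eqref{evenEq}, let $X_1,\dots,X_h$ be independent and uniform on $C$. Put $S_j=X_1+\dots+X_j$, $W=S_{h-1}$ and $Z=X_h$. Let $p$, $p_+$ and $p_-$ be the probability mass functions of $W$, $W+Z$ and $W-Z$. The equation says that $\sum u_i+x-z$ and $\sum v_i-y+z$ have a common value $w$. Hence the probability $P$ that a uniformly random element of $C^k$ is a solution satisfies
\[
P=\E\sum_{w\in\Z^D}p_+(w+Z)\,p_-(w-Z)\geq\E\,\frac{p_+(W+Z)\,p_-(W-Z)}{p(W)}.
\]
Writing $H$ for Shannon entropy, we get from Jensen's inequality that
\begin{equation}\label{jensen}
\log P\geq-H(W-Z)-\bigl(H(S_h)-H(S_{h-1})\bigr).
\end{equation}

For $j\geq2$, the difference $H(S_j)-H(S_{j-1})$ is the mutual information between $X_1$ and $S_j$. By the data processing inequality it does not increase with $j$, an observation of Kaimanovich and Vershik~\cite{KV}. Thus
\[
(h-1)\bigl(H(S_h)-H(S_{h-1})\bigr)\leq H(S_h)-H(S_1)\leq\log(h^DM)-\log(\delta M).
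\]
Substituting this and $H(W-Z)\leq\log(h^DM)$ into~\eqref{jensen} gives $P\geq h^{-2D}\delta^{\gamma}/M$.
\end{proof}

Let $\cH$ be the hypergraph of those $k$-subsets of $V$ that solve the equation in some order. Its edges are affinely dependent. For both parities of $d$ we have
\[
\beta_d=\frac{d+1+2\gamma}{2(d+\gamma)},\qquad 1-\beta_d=\frac{d-1}{2(d+\gamma)}.
\]
Put $t=M^{2/(d+1)}$, $s=t^{\beta_d}$ and $\delta_0=s/t$. Then
\begin{equation}\label{parameters}
M\delta_0^{-\gamma}=s^d,\qquad \delta_0^{-1-\gamma}\leq s,\qquad \delta_0^{2+\gamma}M\to\infty.
\end{equation}
The first relation is the formula for $\beta_d$. The second is equivalent to $\gamma(d-3)\leq2$. The third holds because $\delta_0\geq t^{-1/2}$, $\gamma\leq1$ and $M\geq t^2$.

\begin{corollary}\label{gridSpread}
Every $C\subset V$ with $|C|\geq\delta_0M$ is $O(s)$-spread.
\end{corollary}
\begin{proof}
Let $|C|=\delta M$. Only $O(|C|^{k-2})$ solutions have two equal variables, since a third variable is determined by the others. By Proposition~\ref{manySolutions} and the third part of~\eqref{parameters}, $C$ contains $\Omega(\delta^\gamma|C|^k/M)$ edges. Let $R$ be a uniformly random one.

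If $|U|=j$ with $2\leq j<k$, then $U$ lies in $O(|C|^{k-1-j})$ of these edges, so
\[
\PP(U\subset R)=O(\delta^{-1-\gamma}|C|^{-j})=O(s|C|^{-j}).
\]
If $|U|=k$, then $\PP(U\subset R)=O(M\delta^{-\gamma}|C|^{-k})=O(s^{k-1}|C|^{-k})$.
\end{proof}

\section{Proof of $\alpha(n,d)=O_d(n^{\beta_d}\log^2n)$}
It remains to count the configurations that must be deleted. The next lemma follows from a theorem of Katznelson~\cite{Katz}, but since $D$ is large there is a short direct proof.

\begin{lemma}\label{fewFlats}
The number of $(d+2)$-subsets of $V$ that lie in a $(d-1)$-flat is $O(M^d)$.
\end{lemma}
\begin{proof}
Choose one point of the subset, in at most $M$ ways, and subtract it from the others. This gives a $D\times k$ integer matrix with entries in $[-m,m]$ and rank $r$, where $1\leq r\leq d-1$. It suffices to show that there are $O(M^r)$ such matrices of rank $r$.

Let $E\subset\R^k$ be the row space and let $\Lambda=E\cap\Z^k$. Suppose that $\Lambda$ has $q$ points in $[-m,m]^k$. These points include $0$ and span $E$. So their convex hull has a triangulation into at least $q-r\geq q/(r+1)$ lattice simplices, each of volume at least $\det\Lambda/r!$. Hence $q=O(m^r/\det\Lambda)$, and $O(M^r(\det\Lambda)^{-D})$ of our matrices have row space $E$.

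The exterior product of a basis of $\Lambda$ is a non-zero vector in $\Z^{\binom kr}$. It has length $\det\Lambda$ and determines $E$. Since $D>\binom kr$, the sum of $(\det\Lambda)^{-D}$ over all $E$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainGeneral}]
We have $\delta_0M/s=M/t\to\infty$. So Corollaries~\ref{containers} and~\ref{gridSpread} give $\exp(O(s\log^2t))$ containers for $\cH$, each of size less than $2\delta_0M$.

Let $\epsilon>0$ be a small constant, and form $Y\subset V$ by keeping each point independently with probability $\epsilon t/M$. With probability $1-o(1)$ we have $|Y|\geq\epsilon t/2$. The expected number of points of $Y$ in a given container is at most $2\epsilon s$. By~\eqref{tail} and a union bound, with probability $1-o(1)$ every container has $O(s\log^2t)$ points of $Y$.

By Lemma~\ref{fewFlats}, the expected number of $(d+2)$-subsets of $Y$ in a $(d-1)$-flat is $O(\epsilon^{d+2}t^{d+2}/M^2)=O(\epsilon^{d+2}t)$. If $\epsilon$ is small enough, then with probability at least $1/2$ there are at most $\epsilon t/4$ of them.

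Fix $Y$ with all three properties, and delete a point from each of these subsets. The remaining set $X$ has at least $\epsilon t/4$ points, with no $d+2$ in a $(d-1)$-flat. A subset of $X$ without $d+1$ affinely dependent points is independent in $\cH$, so it has size $O(s\log^2t)$. Given a large $n$, take the least $m$ for which $\epsilon t/4\geq n$. Then $t=O(n)$, and Lemma~\ref{projection} completes the proof.
\end{proof}

\section{Better bounds for dimension three}
From now on $d=3$, $D=6000$ and $M=m^D$, where $m$ is large. We begin with the algebraic set. It combines a sphere, as in Behrend's construction~\cite{Behrend}, with an elliptic paraboloid over a finite field, which P\'or and Wood~\cite{PW} used to avoid collinear triples. The point is to take the paraboloid over $\F_{\ell^2}$. Over this field the circles on the sphere turn into hyperbolas, and the paraboloid contains no hyperbola.

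\begin{proposition}\label{denseSet}
There is a set $B\subset[m]^D$ of size $\Omega(M^{2/3-2/D})$ with no three collinear points and no five coplanar points.
\end{proposition}
\begin{proof}
Choose a prime $\ell$ with $m^{D/6}\leq\ell\leq2m^{D/6}$. Let $F=\F_{\ell^2}$ and fix a non-square $\omega\in F$. Split the $D$ coordinates into six equal blocks, and send a block $(y_1,\dots,y_{D/6})$ to $\sum y_im^{i-1}$ modulo $\ell$. Identifying $\F_\ell^6$ with $F^3$, we obtain an additive map $(\phi_1,\phi_2,\phi_3):\Z^D\to F^3$ that is injective on $[m]^D$. Put
\[
g(v)=\phi_1(v)^2-\omega\phi_2(v)^2-\phi_3(v).
\]
On $[m]^D$, the pair $(|v|^2,g(v))$ takes at most $Dm^2\ell^2$ values. Let $(\rho,g_0)$ be the most common value and let $B$ be the set on which it is taken. Then $B$ has the required size. It lies on a sphere, so no three of its points are collinear.

Suppose that $v_0,\dots,v_4\in B$ are distinct and coplanar. Put $a=v_1-v_0$ and $b=v_2-v_0$, and let $\Delta$ be a non-zero $2\times2$ minor of the matrix with columns $a,b$. By Cramer's rule,
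\[
\Delta v_i=\Delta v_0+\xi_ia+\eta_ib,
\]
where $\Delta,\xi_i,\eta_i$ are integers of size $O(m^2)$. No three of the five points $P_i=(\xi_i,\eta_i)$ are collinear. The determinants expressing this have size $O(m^4)$, which is less than $\ell$, so the same is true in $F^2$. Hence for each $i$ there is a pair of lines in $F^2$ that covers the other four points and misses $P_i$. It follows that the polynomials over $F$ of degree at most two that vanish at all five points form a space of dimension $6-5=1$.

One such polynomial is the reduction modulo $\ell$ of
\[
q(\xi,\eta)=|\Delta v_0+\xi a+\eta b|^2-\Delta^2\rho.
\]
Its quadratic part $q_2$ has discriminant $4(\langle a,b\rangle^2-|a|^2|b|^2)$, a non-zero integer of size $O(m^4)$. This is non-zero in $\F_\ell$, and every element of $\F_\ell$ is a square in $F$. So $q$ is non-zero over $F$, and $q_2$ vanishes on two linearly independent vectors of $F^2$.

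Define linear forms over $F$ by $L_j(\xi,\eta)=(\xi\phi_j(a)+\eta\phi_j(b))/\Delta$, so that $\phi_j(v_i)=\phi_j(v_0)+L_j(P_i)$. The polynomial
\[
(\phi_1(v_0)+L_1)^2-\omega(\phi_2(v_0)+L_2)^2-(\phi_3(v_0)+L_3)-g_0
\]
also vanishes at the five points, so it equals $\lambda q$ for some $\lambda\in F$. Comparing quadratic parts gives $L_1^2-\omega L_2^2=\lambda q_2$. Since $\omega$ is a non-square, both $L_1$ and $L_2$ vanish wherever $q_2$ does. They are therefore identically zero. Thus $\phi_1$, $\phi_2$ and $g$ each agree at $v_0$ and $v_1$, and hence so does $\phi_3$. This contradicts injectivity.
\end{proof}

Passing to a subset if necessary, we assume that $|B|\leq M^{2/3}$. Let
\[
V=\{0,1\}^N\times[2m]^D,
\]
and write $\bar x\in\{0,1\}^N$ for the first component of $x\in V$. A \emph{parallelogram} is a set of four distinct points $x,y,x',y'$ with $x-y=x'-y'$. Let $\cH$ be the hypergraph of parallelograms in $V$. Its edges are affinely dependent.

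\begin{lemma}\label{twist}
Choose any $w_u\in[m]^D$ for each $u\in\{0,1\}^N$, and let
\[
X=\{(u,b+w_u):u\in\{0,1\}^N,\ b\in B\}\subset V.
\]
\begin{description}
\item[(i)] No five points of $X$ are coplanar.
\item[(ii)] If $S\subset X$ contains no parallelogram, then $|S|\leq|\{\bar x:x\in S\}|+2^DM$.
\end{description}
\end{lemma}
\begin{proof}
\emph{Part (i).} Each of the first $N$ coordinates takes only two values on $X$. On three collinear points it must therefore be constant, which would put these points in one copy of $B$. So no three points of $X$ are collinear. Given five coplanar points, each of the first $N$ coordinates agrees on three of them. These three span the plane, so the coordinate agrees on all five. The five points then lie in one copy of $B$, a contradiction.

\emph{Part (ii).} For each $u\in\{\bar x:x\in S\}$ fix $y_u\in S$ with first component $u$. For every other point $x\in S$ consider the difference $x-y_{\bar x}\in\{0\}\times(B-B)$. Two points with the same first component give different differences. So do two points with different first components, as otherwise we get a parallelogram. Finally, $|B-B|\leq2^DM$.
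\end{proof}

We now fix the parameters. Let $N$ be a large multiple of $1000$, and put
\[
r=0.051N,\qquad m=\lceil2^{0.8265N/D}\rceil,\qquad\text{so that}\qquad M=\Theta(2^{0.8265N}).
\]
Let $\Sigma(u)\subset\{0,1\}^N$ be the set of points at Hamming distance exactly $r$ from $u$. For $u,u'$ at distance $j$, define
\[
K_j=2^N\binom Nr^{-2}|\Sigma(u)\cap\Sigma(u')|.
\]
For $v\in V-V$, put $K(v)=K_j$, where $j$ is the number of non-zero entries among the first $N$ coordinates of $v$. Finally, let $T_1=\sum_vK(v)$ and $T_2=\sum_vK(v)^2$, where both sums are over $v\in V-V$.

\begin{lemma}\label{kernel}
We have $\max_v K(v)=O(M)$, $T_1=O(M^{7/3})$ and $T_2=O(M^3)$.
\end{lemma}
\begin{proof}
The binary entropy of $0.051$ exceeds $0.29062$, so $\binom Nr\geq2^{0.29062N}$ for large $N$. Hence $K_j\leq2^N/\binom Nr\leq2^{0.71N}=O(M)$.

There are at most $4^DM\binom Nj2^j$ elements of $V-V$ with a given value of $j$. Double counting gives $\sum_j\binom NjK_j=2^N$, and $K_j=0$ for $j>2r$. Therefore
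\[
T_1\leq4^DM\,2^{N+2r}=4^DM\,2^{1.102N}=O(M^{7/3}),
\]
because $1.102=\frac43\cdot0.8265$.

For $\tau>0$ and $u,u'$ at distance $j$, we have
\[
\tau^{2r}|\Sigma(u)\cap\Sigma(u')|\leq\sum_{z\in\{0,1\}^N}\tau^{\operatorname{dist}(z,u)+\operatorname{dist}(z,u')}=(2\tau)^j(1+\tau^2)^{N-j}.
\]
Taking $\tau^2=1/88$ and using the binomial theorem, we get
\[
\sum_j\binom Nj2^jK_j^2\leq4^N\binom Nr^{-4}88^{2r}\Bigl(1+\frac{10}{88}+\frac1{88^2}\Bigr)^N.
\]
Here $0.102\log_288<0.65887$ and $\log_2(1+10/88+1/88^2)<0.15546$. Since
\[
2-4\cdot0.29062+0.65887+0.15546=1.65185<2\cdot0.8265,
\]
the sum is $O(M^2)$, and so $T_2=O(M^3)$.
\end{proof}

\begin{proposition}\label{cubeSpread}
Every $C\subset V$ with $|C|\geq M^{4/3}$ is $O(M)$-spread.
\end{proposition}
\begin{proof}
\emph{A measure on pairs.} For $z\in\{0,1\}^N$ let $C_z=\{x\in C:\bar x\in\Sigma(z)\}$. The average of $|C_z|$ is $|C|\binom Nr2^{-N}$. Call $z$ \emph{rich} if $|C_z|$ is at least half of this average. For $x,y\in C$ put
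\[
\mu(x,y)=\frac1{|C|\binom Nr}\sum_{\substack{z\text{ rich}\\x,y\in C_z}}\frac1{|C_z|}.
\]
This measure is symmetric. Its total mass is at least $1/2$, since the rich $z$ contribute at least half of $\sum_z|C_z|$. Directly from the definitions,
\begin{equation}\label{muBounds}
\sum_y\mu(x,y)\leq\frac1{|C|},\qquad\mu(x,y)\leq\frac{2K(x-y)}{|C|^2}.
\end{equation}

Let $\sigma(v)$ be the mass of the pairs with $x-y=v$. Call $v$ \emph{popular} if $v\neq0$ and
\[
\sigma(v)>\max\Bigl\{\frac{K(v)}{10T_1},\frac{K(v)^2}{10T_2}\Bigr\}.
\]
By~\eqref{muBounds} and Lemma~\ref{kernel}, $\sigma(0)=O(M/|C|)=o(1)$. The other unpopular differences have total mass at most $1/5$. So the popular ones have total mass at least $1/4$.

\emph{A measure on parallelograms.} If $x-y=x'-y'=v$ is popular, put
\[
\nu(x,y,x',y')=\frac{\mu(x,y)\mu(x',y')}{\sigma(v)},
\]
and let $\nu$ be zero elsewhere. The total mass of $\nu$ is at least $1/4$. On its support, \eqref{muBounds}, Lemma~\ref{kernel} and $|C|\geq M^{4/3}$ give
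\begin{align}
\frac{\mu(x',y')}{\sigma(v)}&\leq\frac{20T_1}{|C|^2}=O\Bigl(\frac M{|C|}\Bigr),\label{conditional}\\
\nu(x,y,x',y')&\leq\frac{40T_2}{|C|^4}=O\Bigl(\frac{M^3}{|C|^4}\Bigr).\label{atom}
\end{align}
Given $(x,y)$, at most three pairs with the same difference share a point with it. By~\eqref{conditional}, the quadruples with a repeated point thus have mass $o(1)$. Discard them, normalize $\nu$ to a probability measure, and let $R=\{x,y,x',y'\}$. The normalizing factor is $O(1)$, so it is enough to bound the $\nu$-mass of the quadruples in which some of the entries are prescribed.

\emph{Case 1.} The prescribed entries are $x,y$, or they are $x',y'$. The mass is at most $\max\mu=O(M/|C|^2)$.

\emph{Case 2.} One of $x,y$ and one of $x',y'$ are prescribed. The eligible pairs $(x,y)$ have $\mu$-mass at most $1/|C|$, and each of them determines $(x',y')$. By~\eqref{conditional}, the mass is $O(M/|C|^2)$.

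\emph{Case 3.} Three or four entries are prescribed. They determine the quadruple, so by~\eqref{atom} the mass is $O(M^3/|C|^4)$. This is also $O(M^2/|C|^3)$.

Hence $\PP(U\subset R)=O(M^{|U|-1}/|C|^{|U|})$ for $2\leq|U|\leq4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThree}]
We have $\log|V|=O(N)$. So Proposition~\ref{cubeSpread} and Corollary~\ref{containers} give $\exp(O(MN^2))$ containers for the parallelogram-free subsets of $V$, each of size less than $2M^{4/3}$.

Choose the vectors $w_u\in[m]^D$ independently and uniformly, and define $X$ as in Lemma~\ref{twist}. For a container $C$, let
\[
Y_C=|\{\bar x:x\in X\cap C\}|.
\]
Whether $u$ is counted here depends only on $w_u$, so $Y_C$ is a sum of independent indicator variables. Each point of $V$ belongs to $X$ with probability at most $|B|/M\leq M^{-1/3}$, so $\E Y_C\leq2M$. By~\eqref{tail} and a union bound, there is a choice of the $w_u$ for which $Y_C=O(MN^2)$ for every container $C$.

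For this choice, Lemma~\ref{twist} shows that $X$ has no five coplanar points and that its parallelogram-free subsets have size $O(MN^2)$. Moreover,
\[
|X|=2^N|B|=\Omega(2^NM^{2/3-1/3000}),
\]
which is at least $2^{1.5507N}$ for large $N$. Given a large $n$, let $N$ be the least multiple of $1000$ with $2^{1.5507N}\geq n$. By Lemma~\ref{projection},
\[
\alpha(n,3)=O(2^{0.8265N}N^2)=O(n^{0.8265/1.5507}\log^2n).
\]
Since $0.8265/1.5507<0.533$, the theorem follows.
\end{proof}

\section{Conclusion}
Our results do not determine the exponent of $\alpha(n,d)$ in any dimension. They also give no improvement of the exponent for $d=2$ or for odd $d\geq5$.

In three dimensions, Theorem~\ref{mainThree} comes within $0.033$ of the best exponent that parallelograms can give. Indeed, Koml\'os, Sulyok and Szemer\'edi~\cite{KSS} showed that any $n$ integers include a Sidon set of size $\Omega(\sqrt n)$, and the same follows for any $n$ lattice points. We were not able to close this gap.

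\begin{question}
Is $\alpha(n,3)\leq n^{1/2+o(1)}$?
\end{question}

The answer would be yes if the exponent $2/3$ in Proposition~\ref{denseSet} could be replaced by one tending to $1$ as $D\to\infty$, because a parallelogram-free subset of $[m]^D$ has size $O_D(m^{D/2})$.

For large $d$ our exponents tend to $1/2$, while the exponent in the lower bound is $1/d$. This leaves the following basic question.

\begin{question}
Are there $d$ and $\epsilon>0$ such that $\alpha(n,d)=O(n^{1/2-\epsilon})$?
\end{question}

\end{document}
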